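\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\mathbf U}
\newcommand{\fq}{\mathfrak q}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}
\title[Supersonic Reacting Flow past Bending Walls]
{A Short Existence Proof for Steady Supersonic Reacting Euler Flow past Lipschitz Bending Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two-dimensional steady supersonic flow of an exothermically reacting
polytropic gas along a wall that is a small $BV$ perturbation of a convex wall with a
large turning angle. Chen, Kuang, and Zhang proved by wave-front tracking that this
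problem has a global entropy solution containing a strong rarefaction wave. We give a
short proof of their theorem by the Glimm scheme. All rarefaction waves of the fastest
family, large or small, are left out of the Glimm functional, and their total strength is
recovered from the slip condition. The slower waves are weighted by an exponential of
the local flow angle. The $BV$ bound then follows from one interaction estimate, one
estimate at the wall, and one estimate for the reaction.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the steady supersonic flow of a reacting gas along a wall that
bends away from the stream through a large angle. The flow obeys
\begin{equation}\label{sys}
W(U)_x+H(U)_y=G(U),\qquad U=(u,v,p,\rho,Z),
\end{equation}
where
\begin{gather*}
W=(\rho u,\ \rho u^2+p,\ \rho uv,\ \rho uB,\ \rho uZ),\qquad
H=(\rho v,\ \rho uv,\ \rho v^2+p,\ \rho vB,\ \rho vZ),\\
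G=\rho\,\phi(T)Z\,(0,0,0,\tilde q,-1).
\end{gather*}
Here $(u,v)$ is the velocity, $p$ the pressure, $\rho$ the density, $Z$ the unburned
fraction, $\phi$ the reaction rate, and $\tilde q$ the binding energy. The gas is
polytropic with exponent $\gamma>1$, and
\[
T=\frac{p}{R\rho},\qquad c^2=\frac{\gamma p}{\rho},\qquad q^2=u^2+v^2,\qquad
B=\frac{q^2}{2}+\frac{c^2}{\gamma-1}.
\]
The gas fills $\Omega=\{x>0,\ y>g(x)\}$, and we prescribe
\begin{equation}\label{ibc}
U(0,y)=\bar U(y),\qquad\qquad v=g'(x)u\quad\text{on }\Gamma=\{y=g(x)\}.
\end{equation}

Fix a state $U_\infty=(u_\infty,0,p_\infty,\rho_\infty,0)$ with $u_\infty>c_\infty$.
Our hypotheses are the following.
\begin{enumerate}
\item[$\mathbf{(H_1)}$] The wall $g$ and the convex reference wall $g_*$ are Lipschitz
and vanish at $x=0$. The angle $\theta_*(x)=\arctan g_*'(x+)$ is nonpositive and
nonincreasing. Its limit $\theta_{\min}$ as $x\to\infty$ exceeds the critical angle
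$\theta_{\rm crit}$ recalled in \S2.2.
\item[$\mathbf{(H_2)}$] $\bar U\in BV(\R_+)$, $0\le \bar Z\le1$, and $\bar Z(\infty)=0$.
\item[$\mathbf{(H_3)}$] $\phi$ is positive and locally Lipschitz on $(0,\infty)$.
\end{enumerate}
The perturbation has size $\varepsilon$:
\begin{equation}\label{small}
\|\bar U-U_\infty\|_\infty+\TV\bar U+|(g'-g_*')(0+)|+\TV(g'-g_*')\le\varepsilon .
\end{equation}
The angle $\theta_{\min}$ is not assumed to be small.

A \emph{convex entropy pair} $(\eta,\fq)$ consists of $C^2$ functions of the state with
$\nabla_W\fq=\nabla_W\eta\,\nabla_WH$ and $\nabla^2_W\eta\ge0$. We only require it to be
defined on the thin set $\mathcal D$ of \S2.2, so pairs defined on larger sets are included.

\begin{definition}[Entropy solutions]\label{def}
Let $U\in BV_{\rm loc}(\Omega)$ take values in $\mathcal D$, with $\TV U(x,\cdot)$
bounded, and put $U_\Gamma(x)=U(x,g(x)+)$. We call $U$ an entropy solution of
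\eqref{sys}--\eqref{ibc} if $v_\Gamma=g'u_\Gamma$ a.e.\ and
\begin{multline}\label{ent}
\iint_\Omega\big(\eta\psi_x+\fq\psi_y+\nabla_W\eta\cdot G\,\psi\big)\,dx\,dy
+\int_0^\infty\eta(\bar U)\psi(0,y)\,dy\\
+\int_0^\infty(\fq-g'\eta)(U_\Gamma)\,\psi(x,g(x))\,dx\ \ge0
\end{multline}
for every convex entropy pair and every nonnegative $\psi\in C_c^\infty(\R^2)$.
\end{definition}

The choices $\eta=\pm W_i$ show that $U$ is a weak solution. The choice $\eta=-\rho uS$,
with $S$ the physical entropy, gives the Clausius inequality (see \cite{CXZ}).
The wall integral in \eqref{ent} is absent when $\psi$ vanishes on $\Gamma$, which is the
case treated in \cite[Proposition 8.2]{CKZ}. For other $\psi$ it has to be kept, because
it contains the pressure force on the wall.

For the non-reacting equations, the expansion along a convex wall is classical \cite{CF}.
Zhang \cite{Zh} proved its stability in $BV$ for potential flow. Strong rarefaction waves
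for the full Euler equations were treated by Ding--Kuang--Zhang \cite{DKZ} for the piston
problem and by Ding--Yuan \cite{DY} for jets. For the Cauchy problem for general systems,
Lewicka \cite{Le1,Le2} proved stability under a condition expressed by weights that vary
along the rarefaction curve. The Glimm scheme \cite{Gl} was applied to data with large
waves by Schochet \cite{Sc}.

For reacting flow, Chen--Wagner \cite{CW} obtained global $BV$ solutions in one dimension
by a fractional-step Glimm scheme (cf.\ \cite{DH}), using the exponential decay of the
reactant. This method was carried over to steady flow past wedges by Chen--Xiao--Zhang
\cite{CXZ}, and to strong contact discontinuities by Xiang--Zhang--Zhao \cite{XZZ}.
Problem \eqref{sys}--\eqref{ibc} was solved by Chen--Kuang--Zhang \cite[Theorem 8.1]{CKZ};
see Ding \cite{Di} for the analogous piston problem.

The proof in \cite{CKZ} uses wave-front tracking. It tells strong rarefaction fronts from
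weak ones by their generation order, and it introduces non-physical fronts. Its weights
depend on the positions of all strong fronts and on the future corners of the wall. A
second functional controls the strong wave, and two limits are taken in succession.

In this paper we prove the same existence theorem (Theorem \ref{main}) without these
devices. The argument rests on three observations, in which $\theta$ denotes the flow angle.
\begin{enumerate}
\item[(a)] In suitable coordinates, a rarefaction of the fastest (fifth) family is a
translation in $\theta$. Riemann problems and interactions with a large rarefaction are
then as easy as those with small waves.
\item[(b)] No $5$-rarefaction needs to be counted. If acoustic waves are measured by their
jumps in $\theta$, their signed strengths add up to the difference between the angles at
infinity and at the wall. Thus the other waves control the $5$-rarefactions, and a convex
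corner costs nothing.
\item[(c)] A slower wave that crosses a $5$-rarefaction of strength $s$ arrives at an angle
smaller by $s$. The local weight $e^{K\theta}$ therefore pays for the crossing.
\end{enumerate}
Several ingredients are borrowed. Counting shocks and recovering rarefactions from a
telescoping sum goes back to Nishida \cite{Ni}. Exponential weights are used in
\cite{CKZ,DY}, and weights depending on the position along the rarefaction curve in
\cite{Le1,Le2}. Cancellation between shocks and the strong wave is exploited in \cite{DY}.
Our treatment of the variation of $Z$ follows \cite{CW,CXZ}, and the convergence argument
is Glimm's. Our contribution is to combine these into one functional that depends only on
a list of states. No result of \cite{CKZ} is used.

In \S2 we solve the Riemann problems, and in \S3 we describe the scheme. The functional is
defined in \S4 and estimated in \S\S5--6. Convergence and the existence theorem are in \S7.

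We write $s^\pm=\max\{\pm s,0\}$. The letter $C$ denotes constants that depend only on the
gas, $\phi$, $U_\infty$, $\theta_{\min}$, and the number $\delta_0$ of \S2.2.

\section{Riemann Problem}

\subsection{Homogeneous system}
We regard $x$ as time in
\begin{equation}\label{hom}
W(U)_x+H(U)_y=0,\qquad U\in\mathcal U=\{p>0,\ \rho>0,\ u>c,\ Z\in\R\}.
\end{equation}
Let $\theta=\arctan(v/u)$, $M=q/c$, and $\mu=\arcsin(1/M)$, and let
\[
\nu(M)=\int_1^M\frac{\sqrt{t^2-1}}{t\,(1+\frac{\gamma-1}{2}t^2)}\,dt
\]
be the Prandtl--Meyer function. The following facts are classical (see \cite{CF} and
\cite[\S2]{CXZ}). The map $U\mapsto W$ is a diffeomorphism of $\mathcal U$ onto an open set.
System \eqref{hom} has a basis of eigenvectors, with eigenvalues
\[
\lambda_1=\tan(\theta-\mu)\ <\ \lambda_c=\tan\theta\ <\ \lambda_5=\tan(\theta+\mu).
\]
The eigenvalue $\lambda_c$ is triple, with eigenspace $\{d\theta=dp=0\}$. Along the integral
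curves of the first and fifth fields, $B$, $p/\rho^\gamma$, and $Z$ are constant, and so are
$\nu-\theta$ and $\nu+\theta$, respectively. Hence $\theta$ parametrizes these curves, and
$d\lambda_j/d\theta>0$ on them for $j=1,5$.

\subsection{The strong rarefaction wave}
Set
\[
z=I(U)-I(U_\infty)\in\R^4,\qquad I=(\nu+\theta,\ B,\ p/\rho^\gamma,\ Z).
\]
Then $(\theta,z)$ are smooth coordinates on $\mathcal U$, in which the integral curves of the
fifth field are the lines $z={\rm const}$. From now on, states are added and compared in
these coordinates. The unperturbed flow past $g_*$ is the simple wave in which $z\equiv0$
and $\theta(x,\cdot)$ increases from $\theta_*(x)$ at the wall to $0$.

Let $c_*^2=((\gamma-1)u_\infty^2+2c_\infty^2)/(\gamma+1)$. As in \cite{CKZ},
$\theta_{\rm crit}$ is the infimum of $\theta$ over the states of the curve $z=0$ with
$\rho>0$ and $u>c_*$. On this curve $c<c_*$ and $du/d\theta=-q\sin(\theta+\mu)/\cos\mu$.
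Since $\theta+\mu$ increases with $\theta$, the minimum of $u$ over an arc is attained at an
endpoint. As $u_\infty>c_*$, the whole arc $\theta_{\min}\le\theta\le0$ lies in $\mathcal U$.
This is our only use of $\theta_{\rm crit}$.

For $\delta\ge0$ define the compact convex sets
\begin{align*}
N_\delta&=\{U:\ \theta_{\min}-\delta\le\theta\le\delta,\ |z|\le\delta\},\\
P_\delta&=\{(U_b,U_a)\in N_\delta\times N_\delta:\ \theta_a-\theta_b\ge-\delta\}.
\end{align*}
The subscripts $b$ and $a$ stand for below and above. Fix any $\delta_0>0$ with
$N_{\delta_0}\subset\mathcal U$, and put $\mathcal D=N_{\delta_0}\cap\{Z\ge0\}$.

\subsection{Nonlinear waves}
For $j=1,5$, let $\Phi_j(s)U$ be the state above a $j$-wave that has the state $U$ below it
and across which $\theta$ increases by $s$. The wave is a rarefaction if $s>0$ and a shock
if $s<0$. By Lax's construction \cite{La1}, $\Phi_j$ is $C^2$ in $(s,U)$ for small $|s|$ and
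$U$ near $N_0$, and the shock slope is increasing in $s$ there. For $a\in\R^3$, let
$\Phi_c(a)$ be the contact discontinuity that adds $a$ to $(q,\rho,Z)$ and keeps
$(\theta,p)$ fixed. Only contacts change $Z$.

In our coordinates,
\begin{equation}\label{phi5}
\Phi_5(s)U=\big(\theta+s,\ z+\zeta(s,U)\big),\qquad \zeta(s,U)=0\ \text{ for }s\ge0,
\end{equation}
and this formula holds for large $s>0$ as well. Because $\zeta$ is $C^2$,
\begin{equation}\label{zeta}
|\nabla\zeta|\le Cs^-,\qquad |\zeta|\le C(s^-)^2 .
\end{equation}
For $\alpha=(\alpha_1,\alpha_c,\alpha_5)\in\R\times\R^3\times\R$, put
$\Phi(\alpha)=\Phi_5(\alpha_5)\Phi_c(\alpha_c)\Phi_1(\alpha_1)$ and
\[
\alpha'=(\alpha_1,\alpha_c),\quad |\alpha'|=|\alpha_1|+|\alpha_c|,\quad
|\alpha|=|\alpha'|+|\alpha_5|,\quad \|\alpha\|=|\alpha'|+\alpha_5^- .
\]
Thus $\|\alpha\|$ measures everything except a $5$-rarefaction. If $U_a=\Phi(\alpha)U_b$, then
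\begin{equation}\label{angle}
\theta_a-\theta_b=\alpha_1+\alpha_5 .
\end{equation}
When $\|\alpha\|$ is small, the three waves form a self-similar solution of \eqref{hom},
which we call the \emph{fan} from $U_b$ to $U_a$.

\subsection{Riemann problems in the interior and at the wall}

\begin{lemma}\label{riem}
There are $\kappa,\delta_1>0$ with the following properties.
\begin{enumerate}
\item[(i)] For $(U_b,U_a)\in P_{\delta_1}$, exactly one $\alpha=\mathcal A(U_b,U_a)$ satisfies
$U_a=\Phi(\alpha)U_b$ and $|\alpha'|\le\kappa$. The map $\mathcal A$ is $C^2$, and
\begin{equation}\label{weak}
\|\alpha\|\le C\big(|z_a-z_b|+(\theta_a-\theta_b)^-\big).
\end{equation}
\item[(ii)] If $\delta\le\delta_1$, $U\in N_\delta$, and
$\theta_{\min}-\delta\le\vartheta\le\theta(U)+\delta$, then there is a unique state
$U_{\rm w}=(\vartheta,z_{\rm w})$ with $|z_{\rm w}-z(U)|\le\delta$ and
$U=\Phi_5(\theta(U)-\vartheta)U_{\rm w}$.
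\end{enumerate}
\end{lemma}

\begin{proof}
(i) Eliminate $\alpha_5$ by \eqref{angle}. With $U'=\Phi_c(\alpha_c)\Phi_1(\alpha_1)U_b$, what
remains is the equation
\[
z(U')+\zeta(\theta_a-\theta_b-\alpha_1,\,U')=z_a
\]
for $\alpha'$. On the compact set $P_0$ it is solved by $\alpha'=0$, and there $\nabla\zeta=0$.
The derivative of the left side in $\alpha'$ is therefore $dz$ applied to a basis of the
eigenspaces of $\lambda_1$ and $\lambda_c$. It is invertible, since $\ker dz$ is the
eigenspace of $\lambda_5$. The implicit function theorem gives $\mathcal A$. If $z_a=z_b$ and
$\theta_a\ge\theta_b$, then $\|\alpha\|=0$. So \eqref{weak} follows from the Lipschitz
continuity of $\mathcal A$.

(ii) By \eqref{zeta}, the map
$z_{\rm w}\mapsto z(U)-\zeta(\theta(U)-\vartheta,(\vartheta,z_{\rm w}))$ is a contraction of
the ball $|z_{\rm w}-z(U)|\le\delta$ when $\delta_1$ is small.
\end{proof}

The wave in (ii) is steeper than a wall of angle $\vartheta$, so it solves the Riemann problem
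at a corner. The next lemma is a standard computation (cf.\ \cite{La2}). We include it to show
that the required smallness does not depend on the entropy.

\begin{lemma}\label{fanent}
For small $\delta$, every fan with $(U_b,U_a)\in P_\delta$ and $Z_b,Z_a\ge0$ satisfies
$\eta_x+\fq_y\le0$ for all convex entropy pairs.
\end{lemma}

\begin{proof}
Equality holds in rarefactions. It also holds at contacts, because $d\fq=\lambda_c\,d\eta$ and
$\lambda_c$ is constant along $t\mapsto\Phi_c(ta)U$. Let $W(s)$ be a shock curve issuing from
$W_0$, with slope $\lambda(s)$. Differentiating $\lambda(W-W_0)=H-H_0$ gives
\[
\frac{d}{ds}\big(\lambda(\eta-\eta_0)-(\fq-\fq_0)\big)
=-\lambda'(s)\big(\eta_0-\eta-\nabla_W\eta(W)\cdot(W_0-W)\big).
\]
The segment from $W_0$ to $W$ has length $O(\delta)$ and constant $Z$, so it lies in
$W(\mathcal D)$. Hence the right side is nonpositive, and
$\lambda(\eta-\eta_0)\ge\fq-\fq_0$ for $s<0$.
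\end{proof}

\section{Construction of Approximate Solutions}

Let $\delta>0$ be a small number, to be fixed in \S5. A \emph{chain} is a sequence of states
$\bU=(U_0,U_1,\dots)$ with $Z_j\ge0$, eventually equal to $\bar U(\infty)$, such that
$(U_i,U_j)\in P_\delta$ whenever $i<j$. Its waves are $\alpha^j=\mathcal A(U_j,U_{j+1})$.

Let $x_k=kh$, and let $g_h$ be the polygon that agrees with $g$ at the points $x_k$. Denote by
$\vartheta_k$ its angle on $(x_k,x_{k+1})$, and put $\vartheta_{-1}=0$. The slopes of $g_h$ are
averages of $g_*'+(g'-g_*')$. The averages of $g_*'$ are nonpositive and nonincreasing, while
those of $g'-g'_*$ are controlled by \eqref{small}. Hence
\begin{equation}\label{wall}
\vartheta_k\ge\theta_{\min}-\varepsilon,\qquad
\sum_{k\ge0}(\vartheta_k-\vartheta_{k-1})^+\le2\varepsilon .
\end{equation}
We use the coordinate $\xi=y-g_h(x)>0$ and the cells $J_j=((j-1)d,jd)$, $j\ge1$. Here
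$d=\Lambda h$, where the constant $\Lambda$ exceeds twice the largest possible difference
between the slope of a wave and that of the wall. Choose a sampling sequence
$(a_k)_{k\ge1}$ in $(0,1)$. The reaction map $\mathcal R_h$ is defined by
\[
W(\mathcal R_hU)=W(U)+hG(U).
\]

Suppose that a chain $\bU^k$ is given in which $U^k_0$ has angle $\vartheta_k$ and is joined to
$U_1^k$ by a $5$-wave alone. For $x_k\le x<x_{k+1}$, let $U^h(x,\xi)$ consist of the fans from
$U^k_j$ to $U^k_{j+1}$ centered at $(x_k,jd)$, $j\ge0$. They do not meet, $U^h(x_k,\cdot)=U_j^k$
on $J_j$, and the slip condition holds exactly on $\xi=0$. The chain $\bU^{k+1}$ is obtained in
four moves.
\begin{enumerate}
\item[(1)] \emph{Sample.} Insert each state $\hat U_j=U^h(x_{k+1}-,(j-1+a_{k+1})d)$, $j\ge1$,
between the two end states of the fan that contains it. Each fan receives at most one sample.
\item[(2)] \emph{Delete} the old states $U^k_j$, $j\ge1$. This leaves
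$(U^k_0,\hat U_1,\hat U_2,\dots)$.
\item[(3)] \emph{React.} Apply $\mathcal R_h$ to every state. This fixes $\bar U(\infty)$.
\item[(4)] \emph{Turn.} Replace the first state by the state $U_{\rm w}$ of
Lemma \ref{riem}(ii), taking $U$ to be the second state and $\vartheta=\vartheta_{k+1}$.
\end{enumerate}
To start, take $U_0=U_\infty$, $U_j=\bar U(jd)$ for $0<jd\le1/h$, and $U_j=\bar U(\infty)$ for
larger $j$. Move (4) with $\vartheta=\vartheta_0$ then gives $\bU^0$.

\section{Glimm-Type Functional}

For a constant $K>0$ put $w(\theta)=2e^{K(\theta+2)}$, so that $w\ge2$ on $\mathcal U$. To a fan
with strengths $\alpha$ and lower angle $\theta$ we assign the length
\begin{equation}\label{ell}
\ell(\theta,\alpha)=\Big|\int_\theta^{\theta+\alpha_1}w(t)\,dt\Big|
+w(\theta+\alpha_1)|\alpha_c|+\alpha_5^- .
\end{equation}
For a fan $\alpha$ lying below a fan $\beta$, put
\[
D(\alpha,\beta)=\alpha_5^-\|\beta\|+|\alpha_c||\beta_1|
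+|\alpha_1||\beta_1|-\alpha_1^+\beta_1^+ .
\]
This is Glimm's sum over approaching waves, with all $5$-rarefactions omitted.

\begin{definition}
For a chain $\bU$ and a constant $K_0>0$, let
\[
V=\sum_j\|\alpha^j\|,\qquad L=\sum_j\ell(\theta_j,\alpha^j),\qquad
Q=\sum_{i<j}D(\alpha^i,\alpha^j),\qquad F=L+K_0Q .
\]
\end{definition}

We have $2|\alpha'|+\alpha_5^-\le\ell\le C\|\alpha\|$ and $Q\le V^2$. In particular $V\le F$.
The entries of
\[
b(\alpha)=(\alpha_1^+,\ \alpha_1^-,\ |\alpha_c|,\ \alpha_5^-)
\]
are subadditive in $\alpha$ and add up to $\|\alpha\|$. Moreover, $D$ is a bilinear form in
$b(\alpha)$ and $b(\beta)$ with coefficients $0$ or $1$. Consequently,
\begin{equation}\label{Qlip}
\text{raising the entries of one $b(\alpha^j)$ by $e$ in total raises $Q$ by at most $eV$.}
\end{equation}

The next lemma shows that $V$ controls the whole solution. We denote the negative variation
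by $\TV^-$.

\begin{lemma}\label{conf}
Along the successive fans of a chain,
\[
\TV z+\TV^-\theta\le CV,\qquad \TV U\le C(1+V).
\]
If $V\le a$, $\varepsilon\le a$, and $\theta_0\ge\theta_{\min}-a$, then any two states of these
fans, taken in order, form a pair in $P_{Ca}$.
\end{lemma}

\begin{proof}
A $5$-rarefaction leaves $z$ unchanged and increases $\theta$, which gives the first bound.
The second follows from $\TV\theta=\theta(\bar U(\infty))-\theta_0+2\TV^-\theta$. Finally, every
state satisfies $|z-z(\bar U(\infty))|\le CV$ and
$\theta_0-CV\le\theta\le\theta(\bar U(\infty))+CV$, and $\theta$ never drops by more than $CV$.
\end{proof}

\section{Estimates for the Non-reacting Step}

Let $(U_b,U_m)$, $(U_m,U_a)$, and $(U_b,U_a)$ belong to $P_\delta$, with strengths $\alpha$,
$\beta$, and $\sigma$, respectively. By \eqref{weak}, $\|\alpha\|$, $\|\beta\|$, and $\|\sigma\|$
are $O(\delta)$. Write $D=D(\alpha,\beta)$ and
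\[
X=\alpha_5^-+\beta_5^--(\alpha_5+\beta_5)^-,\qquad
E=D+\alpha_5^+|\beta'|+\tfrac12X .
\]
The cancellation $X$ equals $\min\{|\alpha_5|,|\beta_5|\}$ if $\alpha_5\beta_5<0$, and it is zero
otherwise.

\begin{lemma}\label{inter}
There is $C_0\ge1$, independent of $\delta$ and $K$, such that for all small $\delta$,
\begin{equation}\label{int}
|\sigma-\alpha-\beta|\le C_0\big(D+\alpha_5^+|\beta'|+\delta X\big)\le C_0E .
\end{equation}
\end{lemma}

\begin{proof}
We rearrange
\[
U_a=\Phi_5(\beta_5)\Phi_c(\beta_c)\Phi_1(\beta_1)\Phi_5(\alpha_5)\Phi_c(\alpha_c)\Phi_1(\alpha_1)U_b
\]
into $\tilde U=\Phi(\alpha+\beta)U_b$. All states met on the way lie in $N_{C\delta}$, where the
maps $\Phi_i$ have bounded second derivatives, also for large rarefactions by \eqref{phi5}.
A $C^2$ function of $(s,t)$ that vanishes when $s=0$ and when $t=0$ is $O(|s||t|)$. Therefore
\[
|\Phi_i(t)\Phi_j(s)U-\Phi_j(s)\Phi_i(t)U|\le C|s||t|,\qquad
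|\Phi_i(t)\Phi_i(s)U-\Phi_i(s+t)U|\le C|s||t| .
\]
The second difference is zero for $i=c$, and also for $i=1,5$ when $s,t\ge0$. For $i=5$ it
equals
\[
|\zeta(s,U)+\zeta(t,\Phi_5(s)U)-\zeta(s+t,U)| .
\]
The function inside vanishes on both axes, and its gradient is $O(\delta)$ by \eqref{zeta}. So
this difference is also at most $C\delta\min\{|s|,|t|\}$.

Now move $\Phi_5(\alpha_5)$ past $\Phi_1(\beta_1)$ and $\Phi_c(\beta_c)$, and exchange
$\Phi_1(\beta_1)$ with $\Phi_c(\alpha_c)$. This displaces the end state by at most
$C(|\alpha_5||\beta'|+|\alpha_c||\beta_1|)$. Then merge the adjacent factors of each family,
using the last bound when $\alpha_5\beta_5<0$. This displaces it by at most $C(D+\delta X)$.
Hence
\[
|U_a-\tilde U|\le C(D+\alpha_5^+|\beta'|+\delta X).
\]
Since $(U_b,\tilde U)\in P_{C\delta}$, uniqueness in Lemma \ref{riem} gives
$\mathcal A(U_b,\tilde U)=\alpha+\beta$. The claim follows because $\mathcal A$ is Lipschitz.
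\end{proof}

\begin{lemma}\label{tri}
Let $K=4C_0+2$. There are $\delta>0$ and $K_0>0$ such that
\begin{equation}\label{triangle}
\ell(\theta_b,\sigma)\le\ell(\theta_b,\alpha)+\ell(\theta_m,\beta)+K_0D-E .
\end{equation}
\end{lemma}

\begin{proof}
Write
\[
\ell(\theta,\alpha)=w(\theta)n(\alpha)+\alpha_5^-,\qquad
n(\alpha)=\frac{|e^{K\alpha_1}-1|}{K}+e^{K\alpha_1}|\alpha_c|,
\]
and let $w_b=w(\theta_b)$. Take $\delta$ so small that, for all the strengths concerned, $n$ has
Lipschitz constant at most $2$, and
\[
\tfrac12|\beta'|\le e^{K\alpha_1}n(\beta)\le2|\beta'|,\qquad 2C_0\delta\max_{N_\delta}w\le\tfrac12 .
\]
The triangle inequality gives
\[
n(\alpha+\beta)\le n(\alpha)+e^{K\alpha_1}n(\beta)+C|\alpha_c||\beta_1|,
\]
and $w(\theta_m)=w_be^{K\alpha_1}e^{K\alpha_5}$ by \eqref{angle}. Since
$e^{K\alpha_5}-1\ge K\alpha_5^+-K\alpha_5^-$, we obtain
\begin{align*}
\ell(\theta_b,\alpha+\beta)-\ell(\theta_b,\alpha)-\ell(\theta_m,\beta)
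&\le-w_b(e^{K\alpha_5}-1)e^{K\alpha_1}n(\beta)-X+CD\\
&\le-\tfrac K2w_b\,\alpha_5^+|\beta'|-X+CD .
\end{align*}
On the other hand, Lemma \ref{inter} yields
\[
\ell(\theta_b,\sigma)-\ell(\theta_b,\alpha+\beta)\le2w_b|\sigma-\alpha-\beta|
\le2C_0w_b\,\alpha_5^+|\beta'|+\tfrac12X+CD .
\]
Add the two inequalities and use $(\frac K2-2C_0)w_b\ge1$.
\end{proof}

The constants $K$, $\delta$, and $K_0$ are now fixed, with $\delta$ also small enough for
Lemmas \ref{riem} and \ref{fanent}.

\begin{proposition}\label{moves}
Let $\bU$ be a chain with $F\le1/(C_0K_0)$, and suppose that the operation considered produces
a chain.
\begin{enumerate}
\item[(i)] Inserting between $U_j$ and $U_{j+1}$ a state of their fan does not change $F$.
\item[(ii)] Deleting a state $U_j$ with $j\ge1$ does not increase $F$.
\item[(iii)] Move {\rm(4)} with the angle $\vartheta$ increases $F$ by at most
$2(\vartheta-\theta_0)^+$.
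\end{enumerate}
\end{proposition}

\begin{proof}
(i) The fan is cut into a lower and an upper part, and only a rarefaction can be divided.
Both $b$ and the length \eqref{ell} are additive under such a cut, and $D$ vanishes on the two
parts. So $L$ and $Q$ are unchanged.

(ii) Two adjacent fans $\alpha,\beta$ are replaced by $\sigma$. By \eqref{triangle},
$\Delta L\le K_0D-E$. By the subadditivity of $b$, \eqref{Qlip}, and \eqref{int},
$\Delta Q\le-D+C_0EV$. Hence $\Delta F\le-(1-C_0K_0V)E\le0$.

(iii) Let $\alpha=\alpha^0$ and $\omega=\vartheta-\theta_0$. By \eqref{angle}, the fan $\alpha$ is
replaced by a single $5$-wave of strength $s=\alpha_1+\alpha_5-\omega$. Thus
$s^-\le\alpha_5^-+|\alpha_1|+\omega^+$. Since $\ell(\theta_0,\alpha)\ge2|\alpha_1|+\alpha_5^-$,
\[
\Delta L\le-|\alpha_1|+\omega^+,\qquad \Delta Q\le(|\alpha_1|+\omega^+)V .
\]
As $K_0V\le1$, we get $\Delta F\le2\omega^+$.
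\end{proof}

\section{BV Bounds for the Reacting Step}

For a chain, put
\[
m=\max_jZ_j,\qquad Y=\sum_j|Z_{j+1}-Z_j| .
\]
Since $\bar Z(\infty)=0$, we have $m\le Y\le CV$. Moves (1), (2), and (4) increase neither $m$ nor
$Y$, because $Z$ jumps only once in a fan and is constant across a $5$-wave. Let $L_*>0$ be the
minimum of $\phi(T)/u$ on $N_{\delta_0}$.

\begin{lemma}\label{react}
For small $h$, the map $\mathcal R_h$ preserves $Z\ge0$ and moves each state of a chain $\bU$ by
at most $Chm$. If $F(\bU)\le1$ and $\mathcal R_h\bU$ is a chain, then its functionals satisfy
\[
F'\le F+ChY,\qquad m'\le(1-L_*h)m,\qquad Y'\le(1-L_*h)Y+Chm .
\]
\end{lemma}

\begin{proof}
The map $\mathcal R_h$ fixes $\rho u$, so it multiplies $Z$ by $1-h\phi(T)/u$. For small $h$ this
factor lies in $[0,1-L_*h]$, and its Lipschitz constant is $O(h)$. Since $\TV\bU\le C$ by
Lemma \ref{conf}, the bounds on $m'$ and $Y'$ follow.

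Write $G=ZG_0$. Then
\[
\mathcal R_hU-U=hZf_h(U),\qquad f_h(U)=\int_0^1(\nabla_WU)(W+thG)\,dt\ G_0(U),
\]
and $f_h$ is bounded and Lipschitz uniformly in $h$. The displacements $e_j=\mathcal R_hU_j-U_j$
therefore satisfy
\[
|e_j|\le Chm,\qquad \sum_j|e_{j+1}-e_j|\le Ch\,(Y+m\TV\bU)\le ChY .
\]
Since $\mathcal A$ is $C^2$ on the convex set $P_\delta$ and $\mathcal A(U,U)=0$, we can write
$\mathcal A(U_b,U_a)=A(U_b,U_a)(U_a-U_b)$ with a Lipschitz matrix $A$. Hence
\[
\sum_j|\Delta\alpha^j|\le C\sum_j|e_{j+1}-e_j|+Chm\TV\bU\le ChY .
\]
Finally, $\ell$ and $D$ are Lipschitz in the strengths, and the shift of the angles $\theta_j$
changes $L$ by at most $ChmV$. This gives the bound on $F'$.
\end{proof}

\begin{proposition}\label{bound}
If $\varepsilon$ and $h$ are small, then for every sampling sequence the scheme is defined for
all $k$, and
\[
F(\bU^k)\le C\varepsilon,\qquad m(\bU^k)\le\varepsilon(1-L_*h)^k .
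\]
\end{proposition}

\begin{proof}
Let $F_k$, $m_k$, and $Y_k$ refer to $\bU^k$. By \eqref{small}, \eqref{weak}, \eqref{wall}, and
Proposition \ref{moves}(iii), we have $F_0+Y_0\le C\varepsilon$ and $m_0\le\varepsilon$.

Let $a>0$ be a small constant, and suppose that $\varepsilon\le a$ and $F_i\le a$ for $i\le k$.
We first check that the next step can be carried out. By Lemma \ref{conf} and \eqref{wall}, all
ordered pairs occurring in moves (1) and (2) lie in $P_{Ca}$. Move (3) shifts each state by at
most $Ca$. Since $\theta_{\min}-a\le\vartheta_{k+1}\le\vartheta_k+2a$, Lemma \ref{riem}(ii) applies
in move (4), and the resulting pairs again lie in $P_{Ca}$. We fix $a$ so small that all these
sequences are chains and that $F$, which is at most $Ca$ after move (3), meets the hypotheses of
Proposition \ref{moves} and Lemma \ref{react}.

Move (3) changes the angle of the first state by at most $Chm_i\le ChY_i$. Thus, for $i\le k$,
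\begin{gather*}
F_{i+1}\le F_i+ChY_i+2(\vartheta_{i+1}-\vartheta_i)^+,\\
m_{i+1}\le(1-L_*h)m_i,\qquad Y_{i+1}\le(1-L_*h)Y_i+Chm_i .
\end{gather*}
The second inequality gives the bound on $m$, and $h\sum_{i\le k}m_i\le\varepsilon/L_*$. Summing
the third gives
\[
L_*h\sum_{i\le k}Y_i\le Y_0+Ch\sum_{i\le k}m_i\le C\varepsilon .
\]
Summing the first and using \eqref{wall}, we find $F_{k+1}\le C\varepsilon$, with $C$ independent
of $k$. For small $\varepsilon$ this is at most $a$, which closes the induction.
\end{proof}

Together with Lemma \ref{conf}, this shows that for every $x\ge0$,
\begin{equation}\label{unif}
U^h(x,\cdot)\in N_{C\varepsilon},\qquad
\big(\TV z+\TV^-\theta\big)(U^h(x,\cdot))\le C\varepsilon,\qquad \TV U^h(x,\cdot)\le C .
\end{equation}

\section{Convergence and Consistency}

Let $\hat U^k$ be the step function obtained by sampling $U^h(x_k-,\cdot)$, so that
$U^h(x_k,\cdot)=\mathcal R_h\hat U^k$. The waves have bounded slopes, sampling changes
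$U^h$ by $O(h)$ in $L^1$, and the reaction at $x_k$ changes it by $O(hm_{k-1})$ in $L^\infty$.
Hence, for all $x,x'\ge0$ and $r>0$,
\begin{equation}\label{L1}
\int_0^r|U^h(x,\xi)-U^h(x',\xi)|\,d\xi
\le C(|x-x'|+h)+C\varepsilon r\min\{1,|x-x'|+h\}.
\end{equation}
For $\eta\in C^1(\mathcal D)$ and $\psi\in C^1_c([0,\infty)^2)$, define the sampling error
\[
\mathcal E_h(\eta,\psi)=\sum_{k\ge1}\int_0^\infty
\big(\eta(\hat U^k(\xi))-\eta(U^h(x_k-,\xi))\big)\psi(x_k,\xi)\,d\xi .
\]

\begin{lemma}\label{samp}
There are a sampling sequence and a sequence $h\to0$ along which $\mathcal E_h(\eta,\psi)\to0$
for all $\eta$ and $\psi$.
\end{lemma}

\begin{proof}
This is Glimm's argument \cite{Gl}. By \eqref{unif}, the $k$-th term is at most
$Ch\|\eta\|_{C^1}\|\psi\|_\infty$ in absolute value. So, if $\psi$ is supported in $[0,r]^2$,
\begin{equation}\label{equi}
|\mathcal E_h(\eta,\psi)|\le Cr\|\eta\|_{C^1}\|\psi\|_\infty .
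\end{equation}
Let the $a_k$ be independent and uniformly distributed. Replace $\psi(x_k,\cdot)$ on each cell by
its value at the midpoint. This changes $\mathcal E_h$ by $O(h)$. After the replacement, the
$k$-th term has mean zero given $a_1,\dots,a_{k-1}$, so the terms are orthogonal. There are
$O(1/h)$ of them, each of size $O(h)$. Hence $\mathcal E_h(\eta,\psi)\to0$ in mean square.

For each integer $r$, choose a countable set of pairs $(\eta,\psi)$ that is dense for the norms in
\eqref{equi}. Along a diagonal subsequence, almost surely $\mathcal E_h\to0$ for all these pairs.
Since $\mathcal E_h$ is bilinear, \eqref{equi} extends this to every pair.
\end{proof}

\begin{proposition}\label{conv}
Along a further subsequence, $U^h(x,\cdot)\to\tilde U(x,\cdot)$ in $L^1_{\rm loc}$ for every
$x\ge0$, and $U(x,y)=\tilde U(x,y-g(x))$ is an entropy solution of \eqref{sys}--\eqref{ibc}.
\end{proposition}

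\begin{proof}
{\bf 1.} The convergence follows from \eqref{unif}, \eqref{L1}, and Helly's theorem, and
$\tilde U(0,\cdot)=\bar U$. We take $\tilde U(x,\cdot)$ right-continuous. The limit inherits
\eqref{unif}, as well as \eqref{L1} with $h=0$. Since $g$ is Lipschitz, $U$ has bounded variation
on bounded subsets of $\Omega$.

{\bf 2.} Let $(\eta,\fq)$ be a convex entropy pair, and let $\psi(x,\xi)\ge0$ be $C^1$, compactly
supported, and zero near $\xi=0$. By Lemma \ref{fanent}, $\eta_x+(\fq-g_h'\eta)_\xi\le0$ for $U^h$ in
each strip. Integrating against $\psi$ and summing over the strips gives
\begin{multline*}
\iint\big(\eta\psi_x+(\fq-g_h'\eta)\psi_\xi\big)(U^h)\,dx\,d\xi+\int\eta(U^h(0,\xi))\psi(0,\xi)\,d\xi\\
+\sum_{k\ge1}\int\big(\eta(\mathcal R_h\hat U^k)-\eta(\hat U^k)\big)\psi(x_k,\xi)\,d\xi
+\mathcal E_h(\eta,\psi)\ge0 .
\end{multline*}
Here $g_h'\to g'$ in $L^1_{\rm loc}$ and $\mathcal E_h\to0$. Moreover,
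\[
\eta(\mathcal R_h\hat U^k)-\eta(\hat U^k)=h\,(\nabla_W\eta\cdot G)(U^h(x_k,\cdot))+O(h^2),
\]
so by \eqref{L1} the sum converges to the integral of $(\nabla_W\eta\cdot G)(\tilde U)\psi$. Thus
\begin{equation}\label{lim}
\iint\big(\eta\psi_x+(\fq-g'\eta)\psi_\xi+\nabla_W\eta\cdot G\,\psi\big)(\tilde U)\,dx\,d\xi
+\int\eta(\bar U)\psi(0,\xi)\,d\xi\ge0 .
\end{equation}
By approximation, \eqref{lim} also holds for Lipschitz $\psi\ge0$ with compact support that vanish
on $\xi=0$.

{\bf 3.} For a general $\psi\ge0$, apply \eqref{lim} to $\psi\min\{\xi/r,1\}$ and let $r\to0$. This
adds the term $\int(\fq-g'\eta)(\tilde U(x,0+))\,\psi(x,0)\,dx$ to the left side. In the variables
$(x,y)$, the result is \eqref{ent}.

For $\eta=\pm\rho u$, the flux $\fq-g_h'\eta$ of $U^h$ vanishes on $\xi=0$. So in this case Step 2
needs no restriction on $\psi$ near $\xi=0$, and \eqref{lim} is an identity. Comparing it with
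\eqref{ent} gives $\rho_\Gamma(v_\Gamma-g'u_\Gamma)=0$ a.e.
\end{proof}

\begin{theorem}[Existence]\label{main}
Assume $\mathbf{(H_1)}$--$\mathbf{(H_3)}$. There are $\varepsilon_0,C>0$ such that, if
\eqref{small} holds with $\varepsilon\le\varepsilon_0$, then problem \eqref{sys}--\eqref{ibc} has a
global entropy solution $U\in BV_{\rm loc}(\Omega)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $x\ge0$,
\[
U(x,\cdot)\in N_{C\varepsilon},\qquad 0\le Z(x,\cdot)\le\varepsilon e^{-L_*x},\qquad
\TV\{U(x,\cdot);\,[g(x),\infty)\}\le C .
\]
\item[(ii)] $U$ is a small perturbation of the strong rarefaction wave of the completely burned
gas. Precisely, on every vertical line,
\[
\sup|z|+\TV z+\TV^-\theta+|\theta(x,\infty)|\le C\varepsilon ,
\]
and for almost every $x$,
\[
|\theta(x,g(x)+)-\theta_*(x)|\le\varepsilon,\qquad
\big|\TV\theta(x,\cdot)-|\theta_*(x)|\big|\le C\varepsilon .
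\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take the solution of Proposition \ref{conv}. Part (i) and the bounds on $z$ and $\TV^-\theta$
follow from \eqref{unif} and Proposition \ref{bound}, since variations are lower semicontinuous.
In \eqref{L1} for the limit, take $x'=0$, divide by $r$, and let $r\to\infty$. This gives
$|U(x,\infty)-\bar U(\infty)|\le C\varepsilon$. The slip condition and \eqref{small} give the bound
at the wall. The last estimate follows from
$\TV\theta=\theta(x,\infty)-\theta(x,g(x)+)+2\TV^-\theta$.
\end{proof}

\begin{remark}\rm
Theorem \ref{main} contains Theorem 8.1 of \cite{CKZ}. The set $D_{\delta_0}(U_\infty)$ used there
is cut out by bounds $\delta_0$ on the invariants of the fifth field, by $Z\ge0$, and by
$\theta_{\rm crit}+\delta_0<\theta<\delta_0$. It contains $N_{C\varepsilon}\cap\{Z\ge0\}$ when
$\delta_0<\theta_{\min}-\theta_{\rm crit}$ and $\varepsilon$ is small. The strict inequality
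$\theta_{\min}>\theta_{\rm crit}$ in $\mathbf{(H_1)}$ is assumed in \cite[\S6]{CKZ}, and it is forced
by the conclusion $U\in D_{\delta_0}(U_\infty)$. Part (ii) is the quantitative form of the statement
that the solution consists of a slightly perturbed strong rarefaction. It corresponds to the
smallness of the functionals $L_{\rm w}$ and $F_1$ in \cite{CKZ}.
\end{remark}

\begin{remark}\rm
The downstream asymptotics in \cite[Theorem 9.1]{CKZ} form a separate result, which we do not
reprove. Its part (i) needs to be modified for walls that never become straight. Indeed, if
$\bar U=U_\infty$ and $g=g_*$ is smooth with strictly decreasing slope, then
$v/u=g'(x_*)\ne g'(\infty)$ along the entire $5$-characteristic from $(x_*,g(x_*))$. So $v/u$ does
not tend to $g'(\infty)$ uniformly below that characteristic.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CKZ} G.-Q. Chen, J. Kuang, and Y. Zhang, Two-dimensional steady supersonic exothermically
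reacting Euler flow past Lipschitz bending walls, \emph{SIAM J. Math. Anal.} 49 (2017), 818--873.
Statement numbers refer to arXiv:1512.06815.

\bibitem{CW} G.-Q. Chen and D. Wagner, Global entropy solutions to exothermically reacting,
compressible Euler equations, \emph{J. Differential Equations} 191 (2003), 277--322.

\bibitem{CXZ} G.-Q. Chen, C. Xiao, and Y. Zhang, Existence of entropy solutions to two-dimensional
steady exothermically reacting Euler equations, \emph{Acta Math. Sci. Ser. B} 34 (2014), 1--38;
arXiv:1310.7151.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience,
New York, 1948.

\bibitem{DH} C. M. Dafermos and L. Hsiao, Hyperbolic systems of balance laws with inhomogeneity and
dissipation, \emph{Indiana Univ. Math. J.} 31 (1982), 471--491.

\bibitem{Di} M. Ding, Stability of rarefaction wave to the 1-D piston problem for exothermically
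reacting Euler equations, \emph{Calc. Var. Partial Differential Equations} 56 (2017).

\bibitem{DKZ} M. Ding, J. Kuang, and Y. Zhang, Global stability of rarefaction wave to the 1-D piston
problem for the compressible full Euler equations, \emph{J. Math. Anal. Appl.} 448 (2017),
1228--1264.

\bibitem{DY} M. Ding and H. Yuan, Stability of transonic jets with strong rarefaction waves for
two-dimensional steady compressible Euler system, arXiv:1801.04791.

\bibitem{Gl} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations,
\emph{Comm. Pure Appl. Math.} 18 (1965), 697--715.

\bibitem{La1} P. D. Lax, Hyperbolic systems of conservation laws II, \emph{Comm. Pure Appl. Math.}
10 (1957), 537--566.

\bibitem{La2} P. D. Lax, Shock waves and entropy, in \emph{Contributions to Nonlinear Functional
Analysis}, Academic Press, New York, 1971, 603--634.

\bibitem{Le1} M. Lewicka, Stability conditions for strong rarefaction waves, \emph{SIAM J. Math.
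Anal.} 36 (2005), 1353--1369.

\bibitem{Le2} M. Lewicka, Lyapunov functional for solutions of systems of conservation laws
containing a strong rarefaction, \emph{SIAM J. Math. Anal.} 36 (2005), 1371--1399.

\bibitem{Ni} T. Nishida, Global solution for an initial boundary value problem of a quasilinear
hyperbolic system, \emph{Proc. Japan Acad.} 44 (1968), 642--646.

\bibitem{Sc} S. Schochet, Sufficient conditions for local existence via Glimm's scheme for large
$BV$ data, \emph{J. Differential Equations} 89 (1991), 317--354.

\bibitem{XZZ} W. Xiang, Y. Zhang, and Q. Zhao, Two-dimensional steady supersonic exothermically
reacting Euler flows with strong contact discontinuity over a Lipschitz wall, \emph{Interfaces Free
Bound.} 20 (2018), 437--481.

\bibitem{Zh} Y. Zhang, Steady supersonic flow over a bending wall, \emph{Nonlinear Anal. Real World
Appl.} 12 (2011), 167--189.

\end{thebibliography}
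\end{document}
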